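\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\allowdisplaybreaks
\newcommand\lan{\langle}
\newcommand\ran{\rangle}
\newcommand\ot{\otimes}
\newcommand\tr{{\rm Tr}\,}
\newcommand\HS{{\rm HS}}
\newcommand\e{\varepsilon}
\newcommand\E{\mathbb E}
\newcommand\blockpos{{\mathcal B\mathcal P}}

\begin{document}

\title{Schmidt numbers and supporting hyperplanes for pure states with white noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Schmidt numbers, $k$-blockpositive matrices, supporting hyperplanes, random Schmidt robustness, isotropic states}
\subjclass{81P15, 15A30, 46L05}

\begin{abstract}
We consider the one parameter family through the maximally mixed state and an arbitrary bi-partite pure state. Han and Kye determined its separable part, together with the perpendicular supporting hyperplanes for entanglement witnesses. We treat all Schmidt numbers, by showing that the critical amounts of noise interlace an explicit sequence computed from the Schmidt coefficients. This determines the Schmidt number of every noisy pure state up to one, and every critical amount of noise up to a factor of two. It follows that $I+4(k-1)^2\varrho$ has Schmidt number at most $k$ for every state $\varrho$, which proves Clarisse's conjecture on Schmidt balls asymptotically. We also show that his conjectured formula for the critical noise is exact for Schmidt rank three, and fails in general for every $k\ge2$.
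\end{abstract}
\maketitle

\section{Introduction}

The Schmidt number \cite{TH} tells us how many dimensions are needed to prepare a bi-partite state, and it is detected by $k$-blockpositive matrices \cite{SBL}. We write $\mathcal S_k$ for the set of states in $M_m\ot M_n$ with Schmidt number at most $k$, and $\blockpos_k$ for the set of $k$-blockpositive matrices of trace one. It is difficult to locate the boundaries of these convex sets, even along a line
$$
X_\lambda=(1-\lambda)\varrho_*+\lambda\varrho,\qquad \lambda\in\mathbb R,
$$
through the maximally mixed state $\varrho_*=\frac1{mn}I$ and another state $\varrho$.

Han and Kye \cite{HK} considered two numbers on this line. One is the largest $\lambda=\sigma_k^+$ with $X_\lambda\in\mathcal S_k$. The other is the negative number $\lambda=\tilde\beta_k^-$ for which the hyperplane through $X_\lambda$ perpendicular to the line supports $\blockpos_k$. They proved $\lan X_{\tilde\beta^-_k}|X_{\sigma^+_k}\ran=0$, and computed both numbers when $k=1$ and $\varrho$ is pure. The purpose of this note is to deal with every $k$.

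Let $\varrho=|\xi\ran\lan\xi|$ with $|\xi\ran=\sum_{i=0}^{r-1}p_i|ii\ran$ and $p_0\ge\dots\ge p_{r-1}>0$. We denote by $\mathcal K_k$ the cone generated by $\mathcal S_k$, and put
$$
R_k=\min\{t\ge0: |\xi\ran\lan\xi|+tI\in\mathcal K_k\}.
$$
This is the {\sl random Schmidt robustness} of Clarisse \cite{Cl}, and it vanishes for $k\ge r$. By the definition and \cite[Theorem 2.4]{HK}, we have
\begin{equation}\label{dict}
\sigma^+_k=\frac1{mnR_k+1},\qquad \tilde\beta^-_k=-\frac{mnR_k+1}{mn-1}.
\end{equation}
The value for $k=1$ is $R_1=p_0p_1$, which goes back to Vidal and Tarrach \cite{VT}. When all the $p_i$ are equal, the Schmidt numbers of isotropic states \cite{TH} give
\begin{equation}\label{iso}
R_k=\frac{r-k}{r(kr-1)},\qquad k\le r.
\end{equation}
For general pure states, Clarisse proved $R_k\le p_0p_1\frac{r-k}{kr-1}$, which may exceed $R_k$ by an arbitrarily large factor. He also proved the lower bound
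\begin{equation}\label{clar}
R_k\ge R_k^{\rm C}:=\max_{a_i\ge0,\ a\ne0}\
\frac{(\sum_i a_ip_i)^2-k\sum_ia_i^2p_i^2}{k(\sum_ia_i)^2-\sum_ia_i^2},
\end{equation}
written here for the unnormalized identity, and made two conjectures. The first \cite[Conjecture II.1]{Cl} says that $I+(4k^2-2)\varrho\in\mathcal K_k$ for every state $\varrho$ in every dimension. The second \cite[Conjecture II.2]{Cl} says that equality holds in (\ref{clar}).

The related problem in which the noise may be chosen freely was solved in \cite{JLPPR}. White noise has received renewed attention through spectral criteria for Schmidt numbers \cite{AV,AL,RDJ}. As far as we know, the best dimension-free constant available in place of $4k^2-2$ for large $k$ is $\binom{k+2}2-2\sim k^2/2$. It follows from the eigenvalue inequalities in \cite[Theorem 6]{RDJ}, by averaging all eigenvalues but the smallest one. Clarisse's upper bound gives $2k$.

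In order to state our results, we introduce the two functions
\begin{equation}\label{kt}
\kappa(\theta)=\sum_i\Big(1-\frac\theta{p_i}\Big)_+,\qquad
\frac1{\tau(\theta)}=\sum_i\frac1{p_i}\Big(\frac1\theta-\frac1{p_i}\Big)_+,\qquad 0<\theta<p_0,
\end{equation}
where $x_+=\max\{x,0\}$. As $\theta$ increases, $\kappa$ decreases strictly from $r$ to $0$, and $\tau$ increases strictly from $0$ to $\infty$. For $1\le k<r$, we define $\theta_k$ by $\kappa(\theta_k)=k$, and put $\tau_k=\tau(\theta_k)$ and $\tau_0=\infty$. Our main result, Theorem \ref{main}, is
$$
\tau_k<R_k\le\min\{\tau_{k-1},\,2\tau_k\},\qquad 1\le k<r.
$$
The lower bound comes from Clarisse's witnesses, and the two upper bounds are the new part.

The first upper bound shows that the Schmidt number of $X_\lambda$ is one of two explicit consecutive integers. The second one locates the supporting hyperplane within a constant factor, and the constant $2$ is optimal for every $k$. Together they prove the first conjecture with the constant $\max\{2k^2,4(k-1)^2\}$, which is asymptotically optimal. We disprove the second conjecture for every $k\ge2$, and prove it when $r=3$. The latter gives the exact numbers $\sigma_k^+$ and $\tilde\beta_k^-$ for all pure states of two qutrits.

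In the next section, we reduce the upper bounds to a problem on matrices of low rank with a prescribed diagonal, and prove the inequalities needed to solve it. We apply them in Section 3.

\section{Supporting hyperplanes and matrices of low rank}

The number $R_k$ does not depend on $m$ and $n$. Indeed, we may compress to $\mathbb C^r\ot\mathbb C^r$ by local projections, and go back by adding product states. So we work in $M_r\ot M_r$. A matrix $x\in M_r$ corresponds to the vector $|x\ran=\sum x_{ij}|ij\ran$, whose Schmidt rank is the rank of $x$. As in \cite{HK}, we average over diagonal unitaries $u$ with independent uniform phases, to get
\begin{equation}\label{twirl}
\E\,|uxu^*\ran\lan uxu^*|=\sum_{i,j}x_{ii}\bar x_{jj}|ii\ran\lan jj|+\sum_{i\ne j}|x_{ij}|^2|ij\ran\lan ij|.
\end{equation}
This belongs to $\mathcal K_k$ whenever $x$ has rank at most $k$.

\begin{proposition}\label{reduce}
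Let $t\ge0$. Suppose that for all positive numbers $w_{ij}$ with $i\neq j$, there is $x\in M_r$ of rank at most $k$ such that
$$
x_{ii}=p_i\ \text{ for every } i,\qquad \sum_{i\ne j}w_{ij}|x_{ij}|^2\le t\sum_{i\ne j}w_{ij}.
$$
Then we have $R_k\le t$.
\end{proposition}

\begin{proof}
By duality, it suffices to show $\lan\xi|W|\xi\ran+t\,\tr W\ge0$ for every $k$-blockpositive $W$. Adding a small multiple of $I$, we may assume that the numbers $w_{ij}=\lan ij|W|ij\ran$ are all positive. We take $x$ for these weights and pair $W$ with (\ref{twirl}). Then
$$
0\le\lan\xi|W|\xi\ran+\sum_{i\ne j}w_{ij}|x_{ij}|^2\le\lan\xi|W|\xi\ran+t\,\tr W.\qedhere
$$
\end{proof}

We will construct $x$ in two ways. The first is a direct sum of $k$ matrices of rank one, and so it needs a good partition of the indices. For a symmetric matrix $\omega$, the {\sl cost} of a partition is the sum of $\omega_{ij}$ over the pairs $i<j$ which lie in a common class. When $\omega$ is the adjacency matrix of a graph and $u=1$, the following is a consequence of the Motzkin--Straus theorem \cite{MS}. We need it for arbitrary weights.

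\begin{proposition}\label{color}
Let $1\le k<N$, and let $\omega$ be an $N\times N$ symmetric matrix with nonnegative entries and zero diagonal. If every partition into at most $k$ classes has cost at least $u\ge0$, then we have
$$
\lan s|\omega|s\ran\ge u\Big[\frac{(\sum_is_i)^2}{N-k}-\sum_is_i^2\Big],\qquad s\in[0,\infty)^N.
$$
\end{proposition}

\begin{proof}
We use induction on $N$, and may assume $u=1$. Put $q=N-k$. If $q=1$, then any pair may be the only nontrivial class. Hence $\omega_{ij}\ge1$ for $i\ne j$, and the inequality follows.

Let $q\ge2$, and assume that the inequality fails. Then the minimum $\gamma$ of $\lan s|I+\omega|s\ran$ over probability vectors is less than $1/q$. A minimizer $s$ has no zero coordinate. For $k=1$, a zero coordinate would give $\sum s_i^2\ge1/q$. For $k\ge2$, we could remove this coordinate as a class of its own, and apply the induction hypothesis to $N-1$ and $k-1$. Therefore, $(I+\omega)s$ has all its entries equal to $\gamma$. We put $\e=s/\gamma$ and
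$$
b_i=1-\e_i=(\omega\e)_i\in[0,1),\qquad S=\sum_i\e_i>q\ge2,\qquad v=\lan\e|\omega|\e\ran=\sum_i\e_ib_i.
$$
We fix $i$ for which $b:=b_i$ is the smallest, so that $v\ge Sb$. We also put $\eta=\frac{S-2}{S-1}\in(0,1)$.

For $j\ne i$, we write $x=(1-b_i-b_j)_+$ and $z=(b_i+b_j-1)_+$, and claim that
\begin{equation}\label{pair}
\omega_{ij}\,[v+(2-\eta)z^2]>2b_ib_j-\eta z^2.
\end{equation}
If $\omega_{ij}\ge1$, then $b>0$ and $v>2b\ge 2b_ib_j$, and so the claim holds.

If $\omega_{ij}<1$, we merge $i$ and $j$ into one index, whose weight to any other index $l$ is $\omega_{il}+\omega_{jl}$. For the resulting matrix $\omega'$, every partition into at most $k$ classes has cost at least $1-\omega_{ij}$. Let $s'$ have the value $x$ at the merged index and agree with $\e$ elsewhere. We have $xz=0$ and
\begin{gather*}
\e_i+\e_j=1+x-z,\qquad \e_i^2+\e_j^2=1+x^2+z^2-2b_ib_j,\\
(x-\e_i)(x-\e_j)=b_ib_j-z.
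\end{gather*}
These relations give
\begin{align*}
\sum_ls_l'&=S-1+z,\qquad \sum_l(s'_l)^2=S-v-1-z^2+2b_ib_j,\\
\lan s'|\omega'|s'\ran
&=v+2(x-\e_i)b_i+2(x-\e_j)b_j+2\omega_{ij}[(x-\e_i)(x-\e_j)-x^2]\\
&=v+2z+2z^2-4b_ib_j+2\omega_{ij}(b_ib_j-z-x^2).
\end{align*}
By the induction hypothesis and $q-1<S-1$, we also have
$$
\lan s'|\omega'|s'\ran>(1-\omega_{ij})\,[v+2z+(2-\eta)z^2-2b_ib_j].
$$
We compare the last two formulas and drop the term $-2\omega_{ij}x^2$, to get (\ref{pair}).

Since $z\le b_ib_j$, the inequality (\ref{pair}) implies
$$
\omega_{ij}[v+(2-\eta)b^2]>b\,b_j(2-\eta b).
$$
Multiplying by $\e_j$ and summing over $j\ne i$, we get
$$
b\,[v+(2-\eta)b^2]>b\,(2-\eta b)\,[v-b(1-b)].
$$
Hence $b>0$, and
$$
v(1-\eta b)<(2-\eta)b^2+2b(1-b)=b(2-\eta b).
$$
By $v\ge Sb$, this gives $S-2<\eta b(S-1)=(S-2)b$, which contradicts $b<1$.
\end{proof}

The second construction uses a random row space. Its analysis requires a property of random subsets, for which we use the following theorem of Khare and Tao \cite[Proposition 8.1]{KT}. If $\mu\subset\nu$ are Young diagrams with at most $N$ rows, then the ratio $s_\nu/s_\mu$ of Schur polynomials is nondecreasing in each variable on $(0,\infty)^N$.

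\begin{proposition}\label{sample}
Let $c_1,\dots,c_N>0$, $b_i=1/(1+c_i)$ and $1\le q<N$. Take a random subset $T$ of size $q$ with probability proportional to $\prod_{i\in T}c_i$, and put
$$
U=\sum_{i\in T}b_i,\qquad u_i=\E[U\mid i\in T].
$$
If $c_i\le c_j$ and $u_j>\E U$, then we have $u_i\ge u_j$.
\end{proposition}

\begin{proof}
When $q=1$ we have $u_i=b_i$. So we assume $q\ge2$ and $i\ne j$. For a set $F$ of indices, let $V_a(F)$ be the mean of $\sum b_l$ over the random subset of $F$ of size $a$, chosen by the same rule. Let $F$ consist of all indices other than $i$ and $j$, and put $D_a=V_a(F)-V_{a-1}(F)$ for $1\le a\le|F|$.

We first show that $D_a$ is nondecreasing in $a$. Let $e_a$ and $e_a^{(l)}$ be the elementary symmetric polynomials in the variables indexed by $F$ and $F\setminus\{l\}$, respectively. The subset of size $a$ contains $l$ with probability $c_le^{(l)}_{a-1}/e_a$. Hence $D_a=\sum_{l\in F}b_l\,\phi_a(l)$ with the probability vector
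$$
\phi_a(l)=\frac{c_le^{(l)}_{a-1}}{e_a}-\frac{c_le^{(l)}_{a-2}}{e_{a-1}}
=\frac{c_l}{e_ae_{a-1}}\Big[\big(e^{(l)}_{a-1}\big)^2-e^{(l)}_{a-2}e^{(l)}_a\Big].
$$
By the dual Jacobi--Trudi identity, the bracket is the Schur polynomial $s_{(2^{a-1})}$ in the variables indexed by $F\setminus\{l\}$. Removing a smaller variable leaves a larger tuple. So the theorem of Khare and Tao shows that $\phi_{a+1}(l)/\phi_a(l)$ is nondecreasing in $b_l$. Chebyshev's sum inequality now gives $D_{a+1}\ge D_a$.

Next, we put $\alpha_a(c)=ce_{a-1}/(e_a+ce_{a-1})$. This is nondecreasing in $c$, and also in $a$ by Newton's inequalities. Conditioning on the presence of $i$, we have
$$
V_a(F\cup\{i\})=\alpha_a(c_i)\,[b_i+V_{a-1}(F)]+[1-\alpha_a(c_i)]\,V_a(F).
$$
With $\alpha_a=\alpha_a(c_i)$, it follows that
\begin{align*}
V_q(F\cup\{i\})-V_{q-1}(F\cup\{i\})
&=(\alpha_q-\alpha_{q-1})b_i+\alpha_{q-1}D_{q-1}+(1-\alpha_q)D_q\\
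&\ge\min\{b_i,D_{q-1}\}.
\end{align*}
Here, the term with $D_q$ is absent if $|F|=q-1$, since then $\alpha_q=1$.

The mean $\E U$ is a convex combination of $u_j=b_j+V_{q-1}(F\cup\{i\})$ and $V_q(F\cup\{i\})$. So $u_j>\E U$ implies $b_j>\min\{b_i,D_{q-1}\}$, and we have $b_i\ge b_j>D_{q-1}$. Therefore,
$$
u_i-u_j=[1-\alpha_{q-1}(c_i)](b_i-D_{q-1})-[1-\alpha_{q-1}(c_j)](b_j-D_{q-1})\ge0.\qedhere
$$
\end{proof}

The random variable in the next proposition is familiar in the theory of linear receivers. Its distribution was found by Gao, Smith and Clark \cite{GSC}, and its limit in large dimensions is described by the fixed point equation of Tse and Hanly \cite{TsH}. We show that an equation of this type bounds the mean in every finite dimension. The order statistics in the proof are those of Pareto sampling \cite{Ro}.

\begin{proposition}\label{gauss}
Let $2\le k\le N$, and let $g,g_1,\dots,g_N$ be independent standard complex Gaussian vectors in $\mathbb C^k$. For $d_1,\dots,d_N>0$, put $M=\sum_jd_jg_jg_j^*$. Then for $\zeta>0$ we have
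$$
\sum_{j=1}^N\frac{d_j}{d_j+\zeta}\le k-1\quad\Longrightarrow\quad \E\,\frac1{g^*M^{-1}g}\le\zeta.
$$
\end{proposition}

\begin{proof}
By decreasing $\zeta$ and rescaling, we may assume that $\zeta=1$ and that the numbers $b_j=d_j/(d_j+1)$ have the sum $k-1$. Put $q=N-k+1$.

We begin by deriving the distribution. Given $M$, the vector $h=M^{-1/2}g$ has the density $\pi^{-k}\det M\,e^{-h^*Mh}$. The law of $M$ is unitarily invariant, and so $s=\|h\|^2=g^*M^{-1}g$ has the density
$$
\frac{s^{k-1}}{(k-1)!}\,\E\big[\det M\,e^{-sM_{11}}\big]
=\frac{s^{k-1}}{\prod_j(1+sd_j)}\sum_{|S|=k}\Big(\prod_{j\in S}d_j\Big)\sum_{i\in S}\frac1{1+sd_i}.
$$
For this equality, we expand $\det M$ by the Cauchy--Binet formula. The factor $e^{-sM_{11}}$ changes the variance of the first entry of $g_j$ to $(1+sd_j)^{-1}$, with the same number as a normalizing factor.

Now, take independent random variables $Z_j>0$ with $\mathbb P(Z_j>y)=d_j/(d_j+y)$. Let $Y$ be the $k$th largest of them, and let $T$ be the set of indices of the $q$ smallest. The joint density of $(Y,T)$ is
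\begin{equation}\label{joint}
\frac{y^{q-1}}{\prod_j(d_j+y)}\Big(\prod_{j\notin T}d_j\Big)\sum_{i\in T}\frac{d_i}{d_i+y}.
\end{equation}
Summing over $T$ and substituting $y=1/s$, we see that $Y$ has the same law as $1/g^*M^{-1}g$. Its density is $O(y^{-k-1})$, and so its mean is finite. We have to prove $\E Y\le1$.

Let $y_j$ be the $(k-1)$th largest of the variables other than $Z_j$. Then $j\notin T$ if and only if $Z_j>y_j$, and in this case $Y=y_j$. Conditioning on the other variables, we get
$$
\E\big[(d_j+Y)1_{j\notin T}\big]=d_j.
$$
We divide this by $d_j+1$ and sum over $j$. Since $\sum_{j\notin T}(1-b_j)=\sum_{j\in T}b_j=:U(T)$, we obtain
\begin{equation}\label{ident}
\E\big[(Y-1)U(T)\big]=0.
\end{equation}

Let $\mu$ be the distribution of subsets in Proposition \ref{sample} with $c_j=1/d_j$. We put
$$
\pi_i=\mu(i\in T),\qquad u_i=\E_\mu[U\mid i\in T],\qquad L=\frac{\E_\mu U^2}{\E_\mu U}\ge\E_\mu U>0.
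$$
Then we have $\sum_i\pi_ib_i(u_i-L)=0$. By Proposition \ref{sample}, there is $d_*>0$ such that $(d_i-d_*)(u_i-L)\ge0$ for every $i$. The function $f_y(d)=\frac{d+1}{d+y}$ increases in $d$ when $y>1$, and decreases when $y<1$. Therefore,
$$
G(y):=\sum_i\pi_ib_i(u_i-L)f_y(d_i)=\sum_i\pi_ib_i(u_i-L)\,[f_y(d_i)-f_y(d_*)]
$$
satisfies $(y-1)G(y)\ge0$. The density (\ref{joint}) is of the form $\psi(y)\mu(T)\sum_{i\in T}b_if_y(d_i)$ with $\psi>0$. Using (\ref{ident}), we conclude that
$$
-L\,\E[Y-1]=\E\big[(Y-1)(U(T)-L)\big]=\int_0^\infty(y-1)\psi(y)G(y)\,dy\ge0.\qedhere
$$
\end{proof}

\section{Variations of isotropic states with higher Schmidt numbers}

We return to the pure state $|\xi\ran=\sum_{i=0}^{r-1}p_i|ii\ran$. If exactly $j$ coefficients exceed $\theta_k$, then (\ref{kt}) gives the closed form
\begin{equation}\label{closed}
\tau_k=\frac{j-k}{\big(\sum_{i<j}p_i^{-1}\big)^2-(j-k)\sum_{i<j}p_i^{-2}}.
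\end{equation}
For the proofs, we attach to $\theta\in(0,p_0)$ the numbers $b_i=(1-\theta/p_i)_+$ and $v=\sum_ib_i(1-b_i)>0$. They satisfy
\begin{equation}\label{rel}
\sum_ib_i=\kappa(\theta),\qquad \tau(\theta)=\frac{\theta^2}v,\qquad (1-b_i)p_i\le\theta,
\end{equation}
with equality in the last relation whenever $b_i>0$.

\begin{theorem}\label{main}
Suppose that $\varrho\in M_m\ot M_n$ is a pure state of Schmidt rank $r$, and $1\le k<r$. Put $\bar\tau_k=\min\{\tau_{k-1},2\tau_k\}$. Then we have
$$
\tau_k<R_k\le\bar\tau_k.
$$
Equivalently, we have
$$
\frac1{mn\bar\tau_k+1}\le\sigma_k^+<\frac1{mn\tau_k+1},\qquad
-\frac{mn\bar\tau_k+1}{mn-1}\le\tilde\beta^-_k<-\frac{mn\tau_k+1}{mn-1}.
$$
\end{theorem}

\begin{proof}
The equivalence follows from (\ref{dict}). For the lower bound, we use the witnesses of \cite{Cl}. If $A$ is the diagonal matrix with entries $a_i\ge0$, then
$$
W=A\ot A-\tfrac1k|A\ran\lan A|
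$$
is $k$-blockpositive. Indeed, $y=A^{1/2}xA^{1/2}$ satisfies $|\tr y|^2\le k\|y\|_\HS^2$ when $x$ has rank at most $k$. Take $\theta=\theta_k$ and $a_i=b_i/p_i$. By (\ref{rel}), we have $\sum a_i=v/\theta$ and
$$
\lan\xi|W|\xi\ran=\sum_ib_i^2-k=-v,\qquad \tr W<\frac{v^2}{\theta^2}.
$$
Since $\lan\xi|W|\xi\ran+R_k\tr W\ge0$, we get $R_k>\theta^2/v=\tau_k$.

For the upper bounds, we fix positive weights $w_{ij}$ and apply Proposition \ref{reduce}. We first show $R_k\le2\tau_k$, still with $\theta=\theta_k$. Put $\omega_{ij}=(w_{ij}+w_{ji})p_ip_j$ for $i\ne j$, and take a partition into at most $k$ classes with the least cost $u$. We define $x_{ij}=\sqrt{p_ip_j}$ when $i$ and $j$ lie in a common class, and $x_{ij}=0$ otherwise. Then $x$ has rank at most $k$, it has the required diagonal, and $\sum_{i\ne j}w_{ij}|x_{ij}|^2=u$.

We apply Proposition \ref{color} with $s_i=1-b_i$. Since $\sum s_i=r-k$, the bracket there is equal to $v$. Hence we have
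$$
uv\le\sum_{i\ne j}\omega_{ij}(1-b_i)(1-b_j)\le2\theta^2\sum_{i\ne j}w_{ij},
$$
that is, $u\le2\tau_k\sum_{i\ne j}w_{ij}$.

It remains to prove $R_k\le\tau_{k-1}$ for $k\ge2$. We now take $\theta=\theta_{k-1}$. With independent standard complex Gaussian vectors $g_0,\dots,g_{r-1}$ in $\mathbb C^k$, we define
$$
M_i=\sum_{j\ne i}w_{ij}p_j^2\,g_jg_j^*,\qquad
h_i=\frac{M_i^{-1}g_i}{g_i^*M_i^{-1}g_i},\qquad x_{ij}=p_j\,h_i^*g_j.
$$
Here, $M_i$ is almost surely invertible because $r-1\ge k$. The matrix $x$ has rank at most $k$, and satisfies
$$
x_{ii}=p_i,\qquad \sum_{j\ne i}w_{ij}|x_{ij}|^2=h_i^*M_ih_i=\frac1{g_i^*M_i^{-1}g_i}.
$$
Fix $i$, and put $d_j=w_{ij}p_j^2$ and $\zeta=\tau_{k-1}\sum_{j\ne i}w_{ij}$. We note that $\frac z{1+z}$ is the minimum of $b^2+(1-b)^2z$ over $b\in\mathbb R$, for every $z\ge0$. So (\ref{rel}) gives
$$
\sum_{j\ne i}\frac{d_j}{d_j+\zeta}\le\sum_{j\ne i}\Big[b_j^2+\frac{\theta^2w_{ij}}\zeta\Big]
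\le\sum_jb_j^2+v=k-1.
$$
By Proposition \ref{gauss}, the mean of $\sum_{j\ne i}w_{ij}|x_{ij}|^2$ is at most $\zeta$. Summing over $i$, we see that some realization of $x$ satisfies the condition in Proposition \ref{reduce} with $t=\tau_{k-1}$.
\end{proof}

We may also fix the amount of noise and ask for the Schmidt number.

\begin{theorem}\label{number}
Let $\varrho$ be a pure state and $0<\lambda<1$. Define $\theta$ by $\tau(\theta)=\frac{1-\lambda}{mn\lambda}$, and put $\kappa=\kappa(\theta)$. Then the Schmidt number of $X_\lambda$ is either $\lfloor\kappa\rfloor+1$ or $\lfloor\kappa\rfloor+2$.
\end{theorem}

\begin{proof}
The state $X_\lambda$ is a multiple of $\varrho+tI$ with $t=\tau(\theta)$. If $1\le k\le\kappa$, then $k<r$ and $t\le\tau_k<R_k$. So the Schmidt number exceeds $\lfloor\kappa\rfloor$. For $k=\lfloor\kappa\rfloor+2$, we have either $k\ge r$ or $t>\tau_{k-1}\ge R_k$. In both cases, $X_\lambda\in\mathcal S_k$.
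\end{proof}

Both values occur, since $\tau_k<R_k$ and $R_k<\tau_{k-1}$ for isotropic states. Next, we get a bound which holds on every one parameter family, whether or not $\varrho$ is pure.

\begin{theorem}\label{ball}
Put $\alpha_k=\max\{2k^2,\,4(k-1)^2\}$. Then we have the following for all $m$, $n$ and $k$.
\begin{enumerate}
\item[{\rm (i)}] $I+\alpha_k\varrho\in\mathcal K_k$ for every state $\varrho$, and so $\sigma_k^+\ge\alpha_k/(mn+\alpha_k)$.
\item[{\rm (ii)}] Every eigenvalue of every $W\in\blockpos_k$ is at least $-1/\alpha_k$.
\end{enumerate}
If $m,n\ge2k$, then $\alpha_k$ cannot be replaced by a number greater than $4k^2-2$.
\end{theorem}

\begin{proof}
The two statements are equivalent by duality. For (i), we may assume by convexity that $\varrho$ is pure, with $r>k$. Take $\theta=\theta_k$. By (\ref{rel}), $\sum p_i^2=1$ and the Cauchy--Schwarz inequality, we have
$$
\frac1{\tau_k}\ge\sum_{b_i>0}\frac1{(1-b_i)^2}\ \sum_ib_i(1-b_i)
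\ge\Big(\sum_i\sqrt{\frac{b_i}{1-b_i}}\Big)^2\ge\Big(2\sum_ib_i\Big)^2=4k^2.
$$
Likewise, $1/\tau_{k-1}\ge4(k-1)^2$. Therefore, Theorem \ref{main} gives $R_k\le1/\alpha_k$. The last claim is (\ref{iso}) with $r=2k$, as observed in \cite{Cl}.
\end{proof}

We turn to the sharpness of $\tau_k<R_k\le2\tau_k$. For isotropic states, (\ref{iso}) and (\ref{closed}) give $R_k/\tau_k=kr/(kr-1)$, which tends to $1$ as $r\to\infty$. The following example reaches the other end. The numbers $R_k$, $R_k^{\rm C}$ and $\tau_k$ are homogeneous of degree two in $|\xi\ran$, and so we need not normalize the vector.

\begin{proposition}\label{counter}
Fix $k$, and let $|\xi\ran$ have $k$ Schmidt coefficients equal to $1$ and $N$ Schmidt coefficients equal to $1/N$. As $N\to\infty$, we have
$$
N\tau_k\to\frac1{2k},\qquad NR_k\to\frac1k.
$$
If $k\ge2$, we also have $NR_k^{\rm C}\le\frac1{2k-1}+\frac1N$. Therefore, the constant $2$ in Theorem \ref{main} is optimal for every $k$, and $R_k^{\rm C}<R_k$ for $k\ge2$ and large $N$.
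\end{proposition}

\begin{proof}
Put $\e=1/N$ and $t=R_k$. All the coefficients exceed $\theta_k$, and (\ref{closed}) gives
$$
\tau_k=\frac\e{k(2-\e)+k^2\e^2}.
$$
This proves the first limit. By Theorem \ref{main}, it also gives $\limsup Nt\le1/k$ and $t\le2\e/k$.

Let $x$ be a matrix of rank at most $k$, divided into blocks according to $r=k+N$. Write $x_{11}=cI_k+x_0$ with $\tr x_0=0$. Then we have
$$
\|x_{12}\|_\HS\|x_{21}\|_\HS\ge(|c|-\|x_0\|_\HS)\,|\tr x_{22}|.
$$
Indeed, this is trivial unless $|c|>\|x_0\|_\HS$. In that case $\|x_{11}^{-1}\|\le(|c|-\|x_0\|_\HS)^{-1}$, and the rank condition forces $x_{22}=x_{21}x_{11}^{-1}x_{12}$.

We write $|\xi\ran\lan\xi|+tI$ as a finite sum of $|x\ran\lan x|$ with such matrices $x$. Summing over this decomposition, we have
\begin{gather*}
\sum\|x_{12}\|_\HS^2=\sum\|x_{21}\|_\HS^2=tkN,\qquad \sum\|x_0\|_\HS^2=t(k^2-1),\\
\sum\bar c\,\tr x_{22}=1,\qquad \sum|\tr x_{22}|^2=1+tN\le3.
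\end{gather*}
The Cauchy--Schwarz inequality gives
$$
tkN\ge1-\sqrt{3t(k^2-1)}\ge1-\sqrt{6k\e},
$$
and the second limit follows.

Finally, let $A$ be the sum of the first $k$ numbers $a_i$ in (\ref{clar}), and let $B$ be the sum of the others. The numerator there is at most
$$
(A+\e B)^2-A^2=2\e AB+\e^2B^2.
$$
For $k\ge2$, the denominator is at least
$$
(k-1)(A^2+B^2)+2kAB\ge\max\{(4k-2)AB,\ B^2\}.
$$
Hence we have $R_k^{\rm C}\le\frac\e{2k-1}+\e^2$.
\end{proof}

For Schmidt rank three, on the other hand, the lower bound (\ref{clar}) is attained. In order to see this, we allow the diagonal of $x$ to vary. We use the fact \cite{MM} that every $3\times3$ positive semidefinite matrix with nonnegative entries is a finite sum of matrices $ww^{\sf t}$ with $w\in[0,\infty)^3$.

\begin{theorem}\label{three}
Suppose that $\varrho$ is a pure state of Schmidt rank three. Put
$$
e_1=p_0+p_1+p_2,\qquad e_2=p_0p_1+p_1p_2+p_2p_0,\qquad e_3=p_0p_1p_2.
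$$
Then $R_2=R_2^{\rm C}$, and this number is the smallest real root of
$$
5t^3-(3+4e_2)t^2+8e_1e_3\,t-4e_3^2=0.
$$
\end{theorem}

\begin{proof}
Let $J$ be the $3\times3$ matrix with all entries equal to one. We consider the symmetric matrix $M(t)$ with the entries
$$
M(t)_{ii}=p_i^2+t,\qquad M(t)_{ij}=2t-p_ip_j\quad(i\ne j).
$$
Expanding its determinant with $\sum p_i^2=1$, we get the cubic in the statement. We also note that $\lan a|M(t)|a\ran$ is $t$ times the denominator in (\ref{clar}) minus the numerator.

Put $t_*=R_2^{\rm C}$, and let $a$ be a maximizer. The choice $a_i=1/p_i$ shows $t_*>0$. The numerator is nonpositive if some $a_i$ vanishes, and so all the $a_i$ are positive. The form $M(t_*)$ is nonnegative on the positive orthant and vanishes at the interior point $a$. Therefore, $M(t_*)a=0$ and $M(t_*)$ is positive semidefinite.

The form $2J-I$ has eigenvalues $5,-1,-1$, and it is positive at $a$. So it is negative definite on the complement $E$ of $a$ which is orthogonal with respect to this form. For $t<t_*$, the form
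$$
M(t)=M(t_*)-(t_*-t)(2J-I)
$$
is negative at $a$ and positive definite on $E$, and it makes $a$ orthogonal to $E$. Thus $M(t)$ is nonsingular, and $t_*$ is the smallest root.

It remains to show $R_2\le t_*$. We define the positive semidefinite matrices
$$
\Sigma=\big[a_ia_j(p_ip_j+t_*\delta_{ij})\big],\qquad C=(J-I)^{-1}\Sigma\,(J-I)^{-1}.
$$
For $\{i,j,l\}=\{0,1,2\}$, the relation $a_i(M(t_*)a)_i=0$ reads
$$
\Sigma_{ii}-\Sigma_{ij}-\Sigma_{il}+2t_*a_i(a_j+a_l)=0.
$$
We add the relations for $i$ and $j$, and subtract the one for $l$. Since $(J-I)^{-1}=\frac12J-I$, this gives
$$
4C_{ij}=\Sigma_{ll}-\Sigma_{ii}-\Sigma_{jj}+2\Sigma_{ij}=4t_*a_ia_j.
$$
Hence $C$ has nonnegative entries, and we may write $C=\sum ww^{\sf t}$ with $w\in[0,\infty)^3$.

For each $w$, we take $h=(\sqrt{w_i})_i$ and $x=\|h\|^2I-hh^{\sf t}$. This matrix has rank at most two, its diagonal is $(J-I)w$, and $|x_{ij}|^2=w_iw_j$ for $i\ne j$. Summing (\ref{twirl}) over all $w$, we see that $\mathcal K_2$ contains
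$$
\sum_{i,j}\Sigma_{ij}|ii\ran\lan jj|+t_*\sum_{i\ne j}a_ia_j|ij\ran\lan ij|
=(A\ot A)^{1/2}\big(|\xi\ran\lan\xi|+t_*I\big)(A\ot A)^{1/2},
$$
where $A$ is the diagonal matrix with entries $a_i$. Since $A$ is invertible, we conclude that $|\xi\ran\lan\xi|+t_*I\in\mathcal K_2$.
\end{proof}

For the maximally entangled state, the cubic is $(5t-\frac13)(t-\frac23)^2$, and we recover $R_2=\frac1{15}$. Together with (\ref{dict}) and $R_1=p_0p_1$, Theorem \ref{three} determines $\sigma_k^+$ and $\tilde\beta^-_k$ for every $k$ and every pure state when $\min\{m,n\}\le3$.

\section{Conclusion}

We have studied the line through the maximally mixed state and an arbitrary pure state. For every $k$, the point at which this line leaves $\mathcal S_k$ lies between two consecutive terms of an explicit sequence, and so does the corresponding supporting hyperplane to $\blockpos_k$. The constructions behind this result use matrices of rank $k$ with the Schmidt coefficients on the diagonal. They come from partitions for the factor of two, and from Gaussian row spaces for the interlacing.

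Two questions remain open. We have not found the exact value of $R_k$ for general Schmidt coefficients when $k\ge2$ and $r\ge4$, and Proposition \ref{counter} shows that the witnesses in (\ref{clar}) do not suffice for this purpose. We have also placed the best dimension-free constant in Theorem \ref{ball} between $\max\{2k^2,4(k-1)^2\}$ and $4k^2-2$, but we do not know whether it is equal to the upper end for $k\ge2$.

\end{document}
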